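# EXACT CRITERION FOR THE DIRECT HOPF BIFURCATION OF PARAMETRICALLY DRIVEN HYBRIDIZED WAVES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when parametric resonance of two hybridized waves sets in through a Hopf bifurcation instead of period doubling. For arbitrary damping, coupling, driving strengths, and group velocities we prove that the modulation frequencies with a Hopf onset form a single interval centered on the crossing point. A necessary and sufficient condition for this interval to be nonempty is given in closed form. If only one wave is driven, it reduces to an explicit critical coupling. If the thresholds of the uncoupled waves coincide, arbitrarily weak coupling is generically enough. For one driven wave coupled to several others, a sum rule yields a necessary condition which is sharp when the number of waves is even.

&nbsp;

A periodic modulation of the frequencies of a damped medium excites waves once its amplitude exceeds a threshold. Surface waves on a vibrated fluid and spin waves in a microwave field are the standard examples [1,2]. With a single type of wave the excited mode oscillates at half the modulation frequency $\omega$, so the onset is a period-doubling bifurcation. If the modulation instead excites two different frequencies which add up to $\omega$ (a combination resonance [3]), the onset is a Hopf bifurcation and the motion is quasiperiodic.

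Let us recall what is known about the competition between the two. Elmer [4] showed that the Hopf bifurcation can win near the crossing of two dispersion relations, where the waves hybridize. Kostylev *et al.* [5] found it numerically in ferromagnetic films. Elmer calculated the neutral curves and approximated their minima for damping much weaker than the coupling. He then compared the minima in two cases: opposite group velocities, and a single driven wave. He left the general comparison open because of the number of parameters. Later work has treated pairs of coupled parametric oscillators, where Hopf bifurcations and persistent beats were found in theory and experiment [6–8] and the transition between the two types of oscillation was related to an exceptional point [9]. In those systems the detunings are fixed by the experimenter. An extended medium chooses them itself through the wave number, and a Hopf bifurcation must beat period doubling at *all* wave numbers.

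For which parameters does this happen? Below we answer this question exactly within the amplitude equations of Ref. [4]. The key is that the two neutral curves obey opposite monotonicity laws. These reduce the search over all frequencies to the crossing point, where only quadratic equations have to be solved.

The amplitudes $A_\pm$ and $B_\pm$ of the right and left traveling waves of type $\pm$ obey [4]

$$
\begin{aligned}
\dot A_\pm&=-(\gamma_\pm+id_\pm)A_\pm+ih\alpha_\pm B_\pm+i\epsilon e^{\pm i\chi}A_\mp ,\\
\dot B_\pm&=-(\gamma_\pm-id_\pm)B_\pm-ih\alpha_\pm A_\pm+i\epsilon e^{\mp i\chi}B_\mp .
\end{aligned}\tag{1}
$$

Here $h$ is the modulation amplitude, $\gamma_\pm>0$ are the damping constants, and $\epsilon>0$ and $\chi$ are the strength and phase of the coupling. The driving strengths $\alpha_\pm$ are not both zero. We take them nonnegative, since a relative sign is equivalent to a shift of $\chi$ by $\pi/2$. Near the crossing point $(k_0,\omega_0)$ the detunings are

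$$
d_\pm=c_\pm(k-k_0)-\Delta,\qquad \Delta=\omega/2-\omega_0, \tag{2}
$$

with nonzero group velocities $c_+\ne c_-$. As in the threshold estimates of Ref. [4], the other coefficients are independent of $k$. No assumption is made about $\epsilon/\gamma_\pm$. It helps to regard $\mathbf d=(d_+,d_-)$ as a point in a plane. Each frequency then corresponds to a line $c_-d_+-c_+d_-=(c_+-c_-)\Delta$, along which $k$ varies. We use the abbreviations

$$
\begin{gathered}
S=\gamma_++\gamma_-,\qquad \delta=\alpha_+^2-\alpha_-^2,\qquad \mu^2=1+\frac{\epsilon^2}{\gamma_+\gamma_-},\\
a^2=\alpha_+^2+\alpha_-^2+2\alpha_+\alpha_-\cos2\chi,\qquad w=2(\alpha_+^2+\alpha_-^2)+(\mu^2-1)a^2,\\
p_\pm=h^2\alpha_\pm^2-\gamma_\pm^2,\qquad q=\gamma_+\gamma_-+h^2\alpha_+\alpha_-\cos2\chi,\qquad X_\pm=d_\pm^2-p_\pm .
\end{gathered}\tag{3}
$$

Expanding the determinant of (1) in $2\times2$ blocks gives the characteristic polynomial

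$$
\prod_\pm(\lambda^2+2\gamma_\pm\lambda+X_\pm)+2\epsilon^2(\lambda^2+S\lambda+q-d_+d_-)+\epsilon^4 .
$$

Write it as $\lambda^4+a_1\lambda^3+a_2\lambda^2+a_3\lambda+P$. A zero eigenvalue occurs when

$$
P=(d_+d_--\epsilon^2)^2-p_+d_-^2-p_-d_+^2+p_+p_-+2\epsilon^2q \tag{4}
$$

vanishes. Eigenvalues $\pm i\omega_H\neq0$ must satisfy

$$
\omega_H^2=a_3/a_1=\epsilon^2+(\gamma_-X_++\gamma_+X_-)/S . \tag{5}
$$

By Orlando's formula [10], $a_1a_2a_3-a_3^2-a_1^2P$ is the product of all sums $\lambda_i+\lambda_j$, $i<j$, of eigenvalues. We denote it by $4\gamma_+\gamma_-R$. With $\sigma=d_++d_-$ and $\tau=d_+-d_-$ one finds

$$
R=(X_+-X_-)^2+4S(\gamma_-X_++\gamma_+X_-)+(\mu^2-1)S^2(\sigma^2+S^2-a^2h^2).
$$

So far these are the neutral curves of Ref. [4]. The second one can be simplified considerably. With $Z_\pm=d_\pm^2-h^2\alpha_\pm^2$, the first two terms of $R$ equal $(Z_+-Z_-)^2+2S^2(Z_++Z_-)+S^4$. Therefore

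$$
R=\delta^2h^4-(2\delta\sigma\tau+S^2w)h^2+W,\qquad W=(\sigma^2+S^2)(\tau^2+\mu^2S^2). \tag{6}
$$

Let $h_{Sc}(\Delta)$ and $h_R(\Delta)$ be the smallest $h>0$ for which $P$ and $R$, respectively, vanish somewhere on the line $\Delta$. They are set to infinity if there is no such $h$. Finite minima are attained, because $P$ and $R$ tend to infinity with $|k|$, uniformly for bounded $h$. Both functions are even in $\Delta$, because (4) and (6) are even in $\mathbf d$.

At $h=0$ the ground state is stable, and $P,R>0$. For large $h$ it is unstable, since $\lambda/h\to\pm\alpha_+,\pm\alpha_-$. An eigenvalue can reach the imaginary axis only where $PR=0$. Conversely, if two eigenvalues in the closed left half plane add up to zero, both lie on that axis. Hence the threshold is $h_c=\min(h_{Sc},h_R)$. The Hopf bifurcation comes first exactly if $h_R<h_{Sc}$, and period doubling comes first exactly if $h_{Sc}<h_R$. In particular, the reality of (5) need not be checked separately.

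Two explicit amplitudes enter the result. The first is the smallest positive zero of $R$ at $\mathbf d=0$,

$$
h_0=\frac{2\mu S}{\sqrt{w+2\mu\delta}+\sqrt{w-2\mu\delta}} . \tag{7}
$$

It is always real, since

$$
w\pm2\mu\delta=[\alpha_++\alpha_-\pm\mu(\alpha_+-\alpha_-)]^2+4(\mu^2-1)\alpha_+\alpha_-\cos^2\chi . \tag{8}
$$

The second is $h_1=h_{Sc}(0)$. Put $r=|c_-/c_+|$, $s={\rm sign}(c_+c_-)$, and $x=|c_+c_-|(k-k_0)^2$. On the line $\Delta=0$,

$$
P=x^2-Ux+V,\qquad U=2s\epsilon^2+rp_++p_-/r,\qquad V=\epsilon^4+2\epsilon^2q+p_+p_- . \tag{9}
$$

The minimum over $x\ge0$ lies at $x=0$ or at $x=U/2$. Thus $h_1$ is the smallest positive $h$ which solves either $V=0$, or $U^2=4V$ with $U\ge0$. Both equations are at most quadratic in $h^2$. Our main result is the following.

**(A)** *There is a finite $\Delta_*\ge0$ such that the Hopf bifurcation comes first for $|\Delta|<\Delta_*$ and period doubling comes first for $|\Delta|>\Delta_*$. The threshold increases strictly with $|\Delta|$ inside this window and does not increase outside it. A Hopf onset occurs at some frequency if and only if*

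$$
h_0<h_1 . \tag{10}
$$

*In that case $\Delta_*>0$, and at $\Delta=0$ the onset is at $k=k_0$ and $h=h_0$, with*

$$
\omega_H^2=\epsilon^2+\gamma_+\gamma_--h_0^2(\gamma_-\alpha_+^2+\gamma_+\alpha_-^2)/S. \tag{11}
$$

We first show that *$h_{Sc}$ does not increase with $|\Delta|$*. Fix $h$ and a point $\mathbf d$ with $P\le0$. At least one of $p_\pm$ is nonnegative, for otherwise $q>0$ and (4) is positive. Suppose that $d_+d_-\neq0$. Then the larger of $\ell_+=p_+d_-^2$ and $\ell_-=p_-d_+^2$ is nonnegative, and by symmetry we may take it to be $\ell_+$. Along the hyperbola $(d_+/\sqrt z,\sqrt z\,d_-)$, $z\ge1$, the function $P$ changes by

$$
-(z-1)(\ell_+-\ell_-/z)\le0 .
$$

So $P\le0$ on a path from $\mathbf d$ along which $|\Delta|\to\infty$.

If $\mathbf d$ lies on an axis, we use that $P=P(0)-p_\mp d_\pm^2$ on the axes. For $P(0)>0$, the function $P$ decreases outward from $\mathbf d$ along that axis, which again gives such a path. For $P(0)\le0$, a whole axis has $P\le0$, and this axis meets every line. In all cases, using evenness, every line with larger $|\Delta|$ contains a point with $P\le0$. Since $P>0$ at zero drive, $P$ vanishes at that point at an amplitude not exceeding $h$.

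Next we show that *$h_R$ increases strictly with $|\Delta|$ where it is finite*. Suppose that $R=0$ at some $\mathbf d\ne0$ and $h>0$. We move along the ray $\sqrt y\,\mathbf d$, $0\le y\le1$, and adjust $h$ so that $z=h^2/\sqrt W$ stays fixed. With $\sigma$ and $\tau$ denoting the values at $y=1$, Eq. (6) becomes

$$
R/h^2=\sqrt W\,(\delta^2z+1/z)-2\delta\sigma\tau y-S^2w,\qquad W=(y\sigma^2+S^2)(y\tau^2+\mu^2S^2).
$$

The inequality between arithmetic and geometric means gives $\delta^2z+1/z\ge2|\delta|$ and

$$
\frac{d\sqrt W}{dy}=\frac{\sigma^2(y\tau^2+\mu^2S^2)+\tau^2(y\sigma^2+S^2)}{2\sqrt W}\ge|\sigma\tau| .
$$

Therefore $R/h^2$ does not decrease with $y$, while $h$ increases strictly. At every point with $y<1$ we thus have $R\le0$ at a strictly smaller amplitude, and hence a zero of $R$ at a strictly smaller amplitude. Such a point lies on the line $\sqrt y\,\Delta$, which proves the claim. Taking $y=0$ shows in addition that $h_R(0)=h_0$, and that this minimum is attained only at $k=k_0$.

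Now let $\Delta_*$ be the supremum of the values $|\Delta|$ with $h_R<h_{Sc}$, or zero if there are none. The two monotonicity laws give $h_R<h_{Sc}$ for $|\Delta|<\Delta_*$ and $h_{Sc}<h_R$ for $|\Delta|>\Delta_*$. They also give the stated behavior of $h_c$. The window is finite. Indeed $h_R\to\infty$ for $|\Delta|\to\infty$ by (6), whereas $P<0$ far out on an axis as soon as one of $p_\pm$ is positive.

If $h_0\ge h_1$, then $h_R(\Delta)\ge h_0\ge h_1\ge h_{Sc}(\Delta)$ for every $\Delta$, and the Hopf bifurcation never comes first. If $h_0<h_1$, it comes first at $\Delta=0$, and (5) gives (11) with $\omega_H^2>0$. In this case $h_0$ is a simple zero of $R$. A double zero would require $w=2\mu|\delta|$, which by (8) implies $\alpha_++\alpha_-=\mu|\alpha_+-\alpha_-|$ and $h_0=S/|\alpha_+-\alpha_-|$. The right-hand side of (11) would then be

$$
-(\gamma_-\alpha_+-\gamma_+\alpha_-)^2/(\alpha_+-\alpha_-)^2\le0,
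$$

a contradiction. So $R<0$ at $\mathbf d=0$ for some $h'$ between $h_0$ and $h_1$, while $P>0$ on the line $\Delta=0$ for all $h\le h'$. Both inequalities persist on nearby lines. Hence $\Delta_*>0$, and (A) is proved.

How is (10) related to the weak-damping theory? Elmer's approximations for the two thresholds at the crossing are

$$
h_H^\infty=\frac Sa,\qquad h_S^\infty=\frac{r\gamma_++\gamma_-}{\sqrt{r^2\alpha_+^2+\alpha_-^2-2r\alpha_+\alpha_-\cos2\chi}}, \tag{12}
$$

the second for $s=1$. They turn out to be upper bounds at every coupling. At $\mathbf d=0$ we can write

$$
R=[S^2-h^2(\alpha_++\alpha_-)^2][S^2-h^2(\alpha_+-\alpha_-)^2]+(\mu^2-1)S^2(S^2-a^2h^2).
$$

Since $|\alpha_+-\alpha_-|\le a\le\alpha_++\alpha_-$, this gives

$$
S/(\alpha_++\alpha_-)\le h_0\le h_H^\infty , \tag{13}
$$

and $h_0\to h_H^\infty$ for $\epsilon\to\infty$ by (7). For $s=1$, Eq. (9) reads

$$
P=(x-\epsilon^2-rp_+)(x-\epsilon^2-p_-/r)+\epsilon^2(2q-rp_+-p_-/r).
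$$

The last bracket is positive for $h<h_S^\infty$ and vanishes at $h_S^\infty$. There one of $p_\pm$ is nonnegative, so $P$ has a positive root $x$. Thus $h_1\le h_S^\infty$. The first product is at least $-(rp_+-p_-/r)^2/4$, so $h_1\to h_S^\infty$ for $\epsilon\to\infty$.

For $s=-1$ and bounded $h$, large $\epsilon$ gives $U<0<V$, so $h_1\to\infty$. Opposite group velocities therefore always lead to a Hopf onset at strong coupling if $a\ne0$. If $a=0$, they never do, because (11) becomes $-\mu^2(\gamma_+-\gamma_-)^2/4$.

The comparison $h_H^\infty<h_S^\infty$ is, however, not necessary for a Hopf onset. To see this, consider weak coupling, where Ref. [4] excludes the direct Hopf bifurcation. That conclusion holds if the uncoupled thresholds $h_\pm=\gamma_\pm/\alpha_\pm$ differ. Then (13) keeps $h_0$ a finite distance above the smaller one, while $V\to p_+p_-<0$ between them. It fails if they agree:

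*For $h_+=h_-$ and $\cos\chi\ne0$, the Hopf window is open for all sufficiently small $\epsilon>0$, whatever the group velocities.*

Indeed, (7) gives $h_0=h_++O(\epsilon^2)$. For $h\le h_+$ we have $p_\pm\le0$ and $q>0$, so $P>0$ by (4). For $h_+\le h\le h_0$ we have

$$
U=O(\epsilon^2),\qquad V=4\gamma_+\gamma_-\epsilon^2\cos^2\chi+O(\epsilon^4).
$$

Thus $U^2<4V$, and (10) holds. At $k=k_0$ this is the beating mechanism of Refs. [7,8]. The additional information is that no other wave number preempts it.

Stronger coupling can even close the window. Take $\gamma_\pm=\gamma$, $\alpha_\pm=\alpha$, $s=1$, and $0<\cos^2\chi<1/2$. Then $h_H^\infty=\gamma/(\alpha|\cos\chi|)>\sqrt2\,\gamma/\alpha\ge h_S^\infty$. A Hopf onset exists for small $\epsilon$ and is absent for large $\epsilon$.

If only the $+$ wave is driven, (10) can be solved for the coupling.

**(B)** *Let $\alpha_-=0$, $c=c_-/c_+$, and $m=1+2\gamma_+/\gamma_-$. A Hopf onset occurs at some frequency if and only if $c<1$ and $\epsilon>\epsilon_c$, where*

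$$
\epsilon_c=\begin{cases}\gamma_-&\text{if } mc^2+2c\le1,\\[2mm]
\dfrac{\gamma_-(1+mc^2)}{2\sqrt{c(1-c)(1+mc)}}&\text{otherwise.}\end{cases} \tag{14}
$$

*At $\Delta=0$ the threshold is then $S/\alpha_+$ and $\omega_H^2=\epsilon^2-\gamma_-^2$.*

The last sentence follows from (7) and (11). Since $P$ now decreases with $h$, condition (10) says that $V>0$ and $U<2\sqrt V$ at $h=h_0$. In units with $\gamma_-=1$, and with $t=\epsilon^2$, we have there

$$
V=(t-1)(t+m),\qquad U=2st+rm-1/r .
$$

So we need $t>1$ and $f(t)\equiv2\sqrt V-U>0$. The derivative of $2\sqrt V$ exceeds 2, so $f$ increases strictly. Its limit for $t\to\infty$ is infinite for $c<0$ and equals $(1-c)(m+1/c)$ for $c>0$. Hence $f$ becomes positive exactly if $c<1$. If $f(1)=(1-2c-mc^2)/r$ is nonnegative, then $t>1$ suffices. Otherwise $t$ must exceed the zero of $f$. This zero is fixed by the vanishing of

$$
U^2-4V=(mc+1/c)^2-4t(1-c)(m+1/c),
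$$

which gives (14).

What changes if the driven wave is coupled to more than one partner? For $N$ types of waves, of which only the first is driven, the equations become

$$
\dot{\mathbf A}=-(G+iH)\mathbf A+ibE\mathbf B,\qquad \dot{\mathbf B}=-(G-iH^*)\mathbf B-ibE\mathbf A . \tag{15}
$$

Here $b=h\alpha_1$, $E$ projects on the first unit vector $\mathbf e_1$, $G={\rm diag}(\gamma_j)$, and $H=H_0+(k-k_0)C$ with $C={\rm diag}(c_j)$. The Hermitian matrix $H_0$ contains all couplings and detunings, and the star denotes complex conjugation. For $N=2$ this is (1) with $\alpha_-=0$, after reversing the sign of $B_-$. If some partner moves against the driven wave, (B) already provides a coupling with a Hopf onset. We therefore take all $c_j>0$, and we let wave 2 be the least damped partner.

**(C)** *For every $H_0$, the period-doubling threshold $b_S$ and the amplitude $b_H$ at any Hopf point satisfy*

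$$
b_S\le c_1\sum_{j=1}^N\frac{\gamma_j}{c_j},\qquad b_H\ge\gamma_1+\gamma_2 . \tag{16}
$$

*Hence the Hopf bifurcation can come first only if*

$$
\sum_{j=2}^N\frac{\gamma_j}{c_j}>\frac{\gamma_2}{c_1}. \tag{17}
$$

*Conversely, if (17) holds, $N$ is even, and $c_1\neq c_2$, then it comes first for some real symmetric $H_0$.*

The Hermitian part of the matrix of (15) has the eigenvalues $-\gamma_1\pm b$ and, twice each, $-\gamma_j$ with $j\ge2$. At a Hopf point the matrix has zero trace on the invariant plane belonging to $\pm i\omega_H$. The real part of this trace is at most the sum of the two largest eigenvalues of the Hermitian part [11]. That sum can be nonnegative only if $b\ge\gamma_1+\gamma_2$.

For the other bound let $g=[(G+iH)^{-1}]_{11}$. A stationary solution of (15) obeys $A_1=ibgB_1$ and $B_1=-ibg^*A_1$, so it exists exactly if $b|g|=1$. The same condition decides whether the Hermitian matrix

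$$
T=G-bE+H(G+bE)^{-1}H \tag{18}
$$

is singular. To see this, put $\boldsymbol\eta=-(G+bE)^{-1}H\boldsymbol\xi$. Then $T\boldsymbol\xi=0$ is equivalent to the pair $(G\pm iH)(\boldsymbol\xi\pm i\boldsymbol\eta)=bE(\boldsymbol\xi\mp i\boldsymbol\eta)$, which has a nontrivial solution exactly if $b|g|=1$.

Let $\mathbf u_n$ be orthonormal eigenvectors of $\tilde H=C^{-1/2}H_0C^{-1/2}$. Each $\boldsymbol\xi_n=C^{-1/2}\mathbf u_n$ is a null vector of $H$ at some real wave number $k_n$. With $F=C^{-1/2}(G-bE)C^{-1/2}$ we obtain the sum rule

$$
\sum_n\boldsymbol\xi_n^\dagger T(k_n)\boldsymbol\xi_n={\rm tr}\,F=\sum_j\frac{\gamma_j}{c_j}-\frac b{c_1}. \tag{19}
$$

When the right-hand side vanishes, some $T(k_n)$ is not positive definite. At $b=0$ it is positive definite, so it has become singular on the way. This proves (16) and (17).

For the converse, fix $b$ strictly between the two bounds in (16), so that ${\rm tr}\,F>0$. We use the fact that every real symmetric matrix has a constant diagonal in some orthonormal basis [12]. Choose such a basis for $F$ on the span of $\mathbf e_3,\dots,\mathbf e_N$. Define a reflection $Y$ which is $+1$ on one half of this basis, $-1$ on the other half, and

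$$
\begin{pmatrix}-\varphi&\sqrt{1-\varphi^2}\\ \sqrt{1-\varphi^2}&\varphi\end{pmatrix}
$$

on the span of $\mathbf e_1,\mathbf e_2$. At $\varphi=0$ the trace of $F$ on each eigenspace of $Y$ is $\frac12{\rm tr}\,F$, so both traces are positive for small $\varphi$. By the same fact there is an orthonormal eigenbasis $\mathbf u_n$ of $Y$ with all $\mathbf u_n^TF\mathbf u_n>0$. We set

$$
\tilde H=\Lambda\Big(Y+\zeta\sum_n n\,\mathbf u_n\mathbf u_n^T\Big),
$$

and choose first $\varphi\ne0$ small, then $\zeta>0$ small, and finally $\Lambda$ large.

The eigenvalues of $\tilde H$ are at least $\zeta\Lambda$ apart. For each $k$, all eigenvalues of $\tilde H+k-k_0$ except possibly one, say the $n$th, therefore have modulus at least $\zeta\Lambda/2$. For all drives up to $b$, Eq. (18) gives

$$
C^{-1/2}TC^{-1/2}\ge F+\beta\zeta^2\Lambda^2(1-\mathbf u_n\mathbf u_n^T),
$$

where $\beta>0$ depends only on $G$, $C$, and $b$. The right-hand side is positive definite for large $\Lambda$. Thus no period doubling occurs up to $b$.

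It remains to find an unstable mode at $b$. Put $k-k_0=\Lambda\kappa$, so that $K=H/\Lambda$ is independent of $\Lambda$. For $\zeta=0$ the first two waves decouple from the rest. At $\kappa=\varphi(c_1-c_2)/(c_1+c_2)$ their block of $K$ has the eigenvalues $\pm\nu$, with $\nu^2=c_1c_2(1-\kappa^2)$. The eigenvectors $\mathbf v_\pm$ tend to $(\mathbf e_1\pm\mathbf e_2)/\sqrt2$ as $\varphi\to0$. All other eigenvalues of $K$ increase with $\kappa$ at a rate of at least $\min c_j$, whereas $\nu$ changes only at order $\varphi^2$. For small $\varphi\ne0$, the eigenvalues $\pm\nu$ are therefore simple. Their sum has the $\kappa$ derivative $c_1+c_2>0$, so $\kappa$ can be readjusted to keep them opposite for small $\zeta$.

The part of (15) proportional to $\Lambda$ is anti-Hermitian. It has the double eigenvalue $-i\Lambda\nu$, with eigenvectors $(\mathbf v_+,0)$ and $(0,\mathbf v_-)$. Up to $O(1/\Lambda)$, the growth rates are the eigenvalues of

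$$
\begin{pmatrix}-\mathbf v_+^TG\mathbf v_+& ib\,\mathbf v_+^TE\mathbf v_-\\ -ib\,\mathbf v_-^TE\mathbf v_+&-\mathbf v_-^TG\mathbf v_-\end{pmatrix}.
$$

The larger one is arbitrarily close to $(b-\gamma_1-\gamma_2)/2>0$. The ground state has thus become unstable without passing a zero eigenvalue, which proves (C). For odd $N$, condition (17) remains necessary, but we do not know the sharp condition.

What do these results imply for experiments? By (A), a sweep of $\omega$ reveals the type of onset from the threshold alone. Without a Hopf window the threshold has its maximum at $\omega=2\omega_0$. With a window it has a dip there, between two maxima at $\Delta=\pm\Delta_*$. We have no closed formula for $\Delta_*$. It is the unique point where the two monotonic functions $h_R$ and $h_{Sc}$ change order.

In parallel pumping of magnetoelastic waves [13] only the spin wave is driven. If the sound wave travels faster and in the same direction, (B) excludes a Hopf onset at every coupling and frequency. Several fast partners together, however, can satisfy (17). If the sound wave is driven instead, as proposed in Ref. [4], $|c|$ is typically small. The condition is then that $\epsilon$ exceed the damping constant of the spin wave. For transverse modes of a film or channel both waves are driven, and equal uncoupled thresholds remove the need for strong coupling. In every application the result must still be compared with the thresholds of waves which take no part in the hybridization.

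In this letter the type of onset of parametric resonance for two hybridized waves has been classified for all parameters of the linear amplitude equations. The Hopf bifurcation occupies a single frequency window, which is open exactly if $h_0<h_1$. The known weak-damping thresholds are upper bounds on these two amplitudes and their limits at strong coupling. The nonlinear states above threshold have not been treated here.

---

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] V. S. L'vov, *Wave Turbulence Under Parametric Excitation* (Springer, Berlin, 1994).

[3] V. A. Yakubovich and V. M. Starzhinskii, *Linear Differential Equations with Periodic Coefficients* (Wiley, New York, 1975).

[4] F.-J. Elmer, Phys. Rev. Lett. **77**, 179 (1996); arXiv:patt-sol/9605006.

[5] M. P. Kostylev, B. A. Kalinikos, and H. Dötsch, J. Magn. Magn. Mater. **145**, 93 (1995).

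[6] P. Salgado Sánchez, J. Porter, I. Tinao, and A. Laverón-Simavilla, Phys. Rev. E **94**, 022216 (2016).

[7] L. Bello, M. Calvanese Strinati, E. G. Dalla Torre, and A. Pe'er, Phys. Rev. Lett. **123**, 083901 (2019).

[8] M. Calvanese Strinati, L. Bello, A. Pe'er, and E. G. Dalla Torre, Phys. Rev. A **100**, 023835 (2019); arXiv:1901.07372.

[9] A. Roy, S. Jahani, Q. Guo, A. Dutt, S. Fan, M.-A. Miri, and A. Marandi, arXiv:2009.07522.

[10] F. R. Gantmacher, *The Theory of Matrices*, Vol. 2 (Chelsea, New York, 1959), Chap. XV.

[11] K. Fan, Proc. Natl. Acad. Sci. USA **35**, 652 (1949).

[12] A. Horn, Amer. J. Math. **76**, 620 (1954).

[13] E. H. Turner, Phys. Rev. Lett. **5**, 100 (1960).
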